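# Prefactorization algebras of superselection sectors without filteredness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Carmona and Schenkel proved that the superselection sectors of a Haag dual algebraic quantum field theory (AQFT) over a filtered orthogonal category form a locally constant prefactorization algebra. They left open the non-filtered case, including Roberts' net cohomology. We prove their theorem under two weaker connectivity conditions, which hold for the diamonds of every globally hyperbolic spacetime of dimension at least 2. In dimension at least 3 we also construct such a prefactorization algebra from the whole net cohomology of an arbitrary local net of C\*-algebras, with no reference representation and no duality. Under Haag duality, the second prefactorization algebra consists of the representations of the fundamental group in the first.

## 1. Introduction

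Throughout, *PFA* means a prefactorization algebra with values in strict monoidal C\*-categories and strict monoidal \*-functors, as in [BCS]. It is *locally constant* if every unary operation is a unitary equivalence. Algebras and homomorphisms are unital.

### 1.1 Previous results

The main theorem of Benini, Carmona and Schenkel [BCS, Theorem 3.11] states that the strictly localized sectors of a Haag dual AQFT form a locally constant PFA. It assumes that the orthogonal category is filtered, that the reference representation is locally faithful, and two geometric conditions [BCS, Assumptions 3.5(1) and 3.9].

Filteredness excludes the diamonds of every spacetime that has a compact Cauchy surface or is not simply connected [BR, §3.1]. A footnote in the introduction of [BCS] leaves open the extension beyond the filtered case, where sectors are usually described by net cohomology. Arakawa, Carmona and Pratali [ACP, §5] note that the theorem also cannot be applied directly to the category $\mathbf{RC}^\diamond$ of relatively compact causally convex opens in Minkowski spacetime that are diffeomorphic to $\mathbb R^n$.

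The closest other results are the following.

- Benini, Carmona, Naaijkens and Schenkel [BCNS] construct a PFA of sectors for theories on discrete spaces, in particular over cones in $\mathbb Z^n$.
- Bhardwaj et al. [BBC+] construct a braided tensor category of sectors for properly infinite Haag dual nets on involutive posets satisfying axioms (GA0)–(GA3). See also [FLPS].
- On curved spacetimes, [GLRV, Ru, BR, V] construct tensor categories of cocycles, and presheaves of these, assuming duality in a reference representation. On Minkowski spacetime, [CDR] works with relative duality. These works do not construct prefactorization algebras.

### 1.2 Setting

An *index set* is a nonempty preordered set $P$ with a symmetric relation $\perp$ such that $a\le b\perp c$ implies $a\perp c$. It is an orthogonal category, in which a cospan $a\le V\ge b$ is orthogonal when $a\perp b$. Put $W^\perp=\{a:a\perp W\}$. Let $\mathrm{Pairs}(P)=\{(a,b):a\perp b\}$, with the product order.

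A *path* is a finite zigzag of relations. Let $\Pi(P)$ be the groupoid obtained by inverting all arrows of $P$, with vertex groups $\pi_1(P,U)$. A *bridge at* $W$ is a path $W\le V\ge a$ with $a\perp W$. Let $\mathcal G_W\subset\Pi(P)$ be the subgroupoid with objects $\{W\}\cup W^\perp$ generated by the bridges at $W$ and the arrows of $W^\perp$. Our hypotheses are:

- **(G1)** $P$ is connected, and each $\mathcal G_W$ is a full subgroupoid of $\Pi(P)$.
- **(G2)** $\mathrm{Pairs}(P)$ is nonempty. For every $W$, each of its connected components contains a pair with one entry equal to $W$.

Condition (G1) is automatic if $P$ is simply connected and orthogonal pairs have upper bounds.

A *Haag dual net* is an increasing family of von Neumann algebras $R(U)\subset B(H)$ with $R(U)=\bigcap_{a\perp U}R(a)'$. Its *universal algebra* $\mathcal A$ is the C\*-colimit of $R$, divided by the relations that $R(a)$ and $R(b)$ commute for $a\perp b$. Write $\iota_U:R(U)\to\mathcal A$ for the canonical maps and $\pi_0:\mathcal A\to B(H)$ for the representation given by the inclusions. For a representation $\pi$ of $\mathcal A$, put $\pi_U=\pi\iota_U$.

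A representation $\pi$ on $H$ is *localized in* $U$ if $\pi_a=\pi_{0a}$ for all $a\perp U$. It is a *sector* if, for each $X\in P$, it is unitarily equivalent to a representation localized in $X$. Let $S(U)$ be the C\*-category of sectors localized in $U$, with all bounded intertwiners. For $U\le V$, the inclusion $S(U)\subset S(V)$ is a unitary equivalence.

### 1.3 Results

**Theorem A.** *Let $R$ be a Haag dual net on an index set $P$ satisfying (G1).*

1. *There is a unique family of strict monoidal structures $\diamond$ on the categories $S(U)$ for which the inclusions are strictly monoidal and*
$$(\pi\diamond\sigma)_U=\pi_U\circ\sigma_U,\qquad T\diamond T'=T\,\pi_U(T')\tag{1}$$
*for all $T:\pi\to\pi'$ and $T':\sigma\to\sigma'$ in $S(U)$.*
2. *If (G2) also holds, then $S$ is a locally constant PFA, with factorization products $\pi_1\otimes\dots\otimes\pi_n\mapsto\pi_1\diamond\dots\diamond\pi_n$.*

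Any orthogonal category $\mathbf C^\perp$ determines an index set $P(\mathbf C^\perp)$ with the same objects. Here $U\le V$ means that there is a morphism $U\to V$, and $a\perp b$ means that there is an orthogonal cospan with feet $a,b$.

**Corollary A′.** *Suppose that $P(\mathbf C^\perp)$ satisfies (G1) and (G2). Let $\mathfrak A$ be an AQFT over $\mathbf C^\perp$ that is Haag dual in a representation $\pi_0$, which need not be locally faithful. Then the categories $\mathbf{SSS}_{(\mathfrak A,\pi_0)}(U)$ of [BCS, Definition 3.2] form a locally constant PFA over $\mathbf C^\perp$. Under the hypotheses of [BCS, Theorem 3.11], it is the PFA constructed there.*

Let $M$ be a connected globally hyperbolic spacetime. A *diamond* is the domain of dependence of a ball in a Cauchy surface (see §4.2). To cover the conventions in use, we consider three *diamond index sets*, each ordered by inclusion.

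- $\mathcal K(M)$ consists of all diamonds, with causal disjointness, as in [Ru].
- $\mathcal K_c(M)$ consists of the relatively compact diamonds, with causal disjointness, as in [BR].
- $\mathcal K_b(M)$ consists of all diamonds, with $a\perp b$ if $a,b$ are causally disjoint and lie in a common diamond. This is $P(\mathbf C^\perp)$ for the orthogonal category of diamonds.

**Theorem B.** *Conditions (G1) and (G2) hold for:*

- *(a) $P(\mathbf C^\perp)$, whenever $\mathbf C^\perp$ satisfies the hypotheses of [BCS, Theorem 3.11];*
- *(b) the three diamond index sets of every $M$ of dimension at least 2;*
- *(c) every family of nonempty bounded open sets in Minkowski spacetime of dimension at least 2 that contains the double cones, with causal disjointness, and in particular $\mathbf{RC}^\diamond$;*
- *(d) every involutive poset satisfying (GA0)–(GA3) of [BBC+].*

Condition (G2) cannot be dropped from Theorem A(2), even for filtered $P$ (Proposition 8).

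For net cohomology, no duality is needed. A *local net* $A$ is a functor from $P$ to C\*-algebras with injective structure maps, such that $A(a)$ and $A(b)$ commute in $A(V)$ whenever $a\le V\ge b$ and $a\perp b$. Let $Z^1(P,A)$ be Roberts' C\*-category of all 1-cocycles, including the path-dependent ones.

**Theorem C.** *Let $\dim M\ge3$, let $P$ be a diamond index set of $M$, and let $A$ be any local net on $P$.*

1. *$Z^1(P,A)$ has a unitarily equivalent full subcategory $\mathcal Z$ with a canonical strict monoidal structure and a unitary symmetry.*
2. *The categories $F(U)$ of cocycles localized in $U$, defined in §6 and with morphisms in $A(U)$, form a locally constant PFA. Each $F(U)$ is monoidally equivalent to $\mathcal Z$.*

The two constructions are compatible. Let $S^{\rm top}(U)$ be the category of pairs $(\pi,\chi)$, where $\pi\in S(U)$ and $\chi$ is a homomorphism from $\pi_1(P,U)\cong\pi_1(M)$ to the unitary group of $\mathrm{End}(\pi)$. Morphisms intertwine both entries, and the product is $(\pi\diamond\pi',\chi\diamond\chi')$. For diamonds, write $X\Subset U$ if $X$ has a base whose closure lies in $U$.

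**Theorem D.** *Let $\dim M\ge3$, and let $R$ be a Haag dual net on a diamond index set $P$. If $P\ne\mathcal K_b(M)$, assume also that $R(U)=\bigvee_{X\Subset U}R(X)$ for all $U$. Then there is a morphism of PFAs $F\to S^{\rm top}$ whose components are unitary equivalences.*

Several ingredients are classical. Transporting charges to prove commutativity goes back to [DHR], and the universal algebra to Fredenhagen [Fr]. The formulas for the product and symmetry of cocycles are those of Roberts [Ro]. Theorem D refines the splitting of a cocycle into charge and topological parts found in [BR]. What is new here is the PFA structure in this generality, the conditions (G1) and (G2), and the absence of any duality or regularity hypothesis in Theorem C.

## 2. Recognizing prefactorization algebras

Let $F$ be a functor from $P$ to strict monoidal C\*-categories. Call it *$\perp$-commutative* if, whenever $a\le V\ge b$ and $a\perp b$, we have $x\diamond y=y\diamond x$ in $F(V)$ for all $x$ in $F(a)$ and $y$ in $F(b)$. This is required both for objects and for morphisms.

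**Lemma 1.** *$F$ extends to a PFA if and only if it is $\perp$-commutative. The extension is unique, and is given by $x_1\otimes\dots\otimes x_n\mapsto x_1\diamond\dots\diamond x_n$.*

*Proof.* This is the Eckmann–Hilton argument used in [BCS]. The formula defines \*-functors on the maximal tensor product. They respect operadic composition by strict associativity and unitality. If $F$ is $\perp$-commutative, they are permutation equivariant and strictly monoidal.

Conversely, in a PFA the nullary operations select the units. So a factorization product sends $1\otimes\dots\otimes x_i\otimes\dots\otimes1$ to $x_i$. These elements commute with each other and have product $x_1\otimes\dots\otimes x_n$. Strict monoidality now gives both the formula and $\perp$-commutativity. ∎

## 3. Proof of Theorem A

Put $\mathcal A(V)=\iota_V(R(V))$. We use two facts repeatedly.

- **(I)** $\pi_0$ is injective on each $\mathcal A(V)$. An identity between elements of a single $\mathcal A(V)$ can therefore be checked in $B(H)$.
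- **(D)** If $\pi,\pi'\in S(U)$, then $\pi_U(R(U))\subset R(U)$, and every intertwiner $\pi\to\pi'$ lies in $R(U)$. Indeed, these operators commute with $R(a)$ for all $a\perp U$.

A *transport family* is a family $(\theta^X)_{X\in P}$ of endomorphisms of $\mathcal A$ such that:

- **(T1)** $\theta^X$ is the identity on $\mathcal A(a)$ for $a\perp X$;
- **(T2)** $\theta^X(\mathcal A(X))\subset\mathcal A(X)$;
- **(T3)** for $X\le Y$ there is a unitary $u\in\mathcal A(Y)$ with $\theta^Y=\mathrm{Ad}_u\circ\theta^X$.

By (T2) and (T3), $\theta^X$ preserves $\mathcal A(Y)$ for all $Y\ge X$. Let $\Delta(U)$ be the set of endomorphisms that occur as $\theta^U$ in some transport family. We have three elementary properties.

- If $U\le V$, replacing the single member $\theta^V$ by $\theta^U$ gives another transport family. So $\Delta(U)\subset\Delta(V)$.
- If $\theta,\eta$ are transport families with unitaries $u,v$ in (T3), then $(\theta^X\eta^X)_X$ is one, with unitaries $u\,\theta^X(v)$. So $\Delta(U)$ is a monoid.
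- Since $P$ is connected, $\pi_0\theta^U\in S(U)$.

The representation $\pi_0$ need not be faithful on $\mathcal A$. The next two lemmas show that intertwiners and sectors nevertheless lift to $\mathcal A$.

**Lemma 2.** *Let $\theta,\eta$ be transport families, and let $T:\pi_0\theta^U\to\pi_0\eta^U$ be an intertwiner. Then $\iota_U(T)$ intertwines $\theta^U$ and $\eta^U$. In particular, $\pi_0\theta^U$ determines $\theta^U$.*

*Proof.* Fix $W$ and a path $U=X_0,X_1,\dots,X_k=W$. Let $Y_i$ be the larger of $X_{i-1}$ and $X_i$. Choose unitaries $u_i,v_i\in\mathcal A(Y_i)$ with
$$\theta^{X_i}=\mathrm{Ad}_{u_i}\theta^{X_{i-1}},\qquad \eta^{X_i}=\mathrm{Ad}_{v_i}\eta^{X_{i-1}}.$$
Put $T_0=T$ and $T_i=\pi_0(v_i)T_{i-1}\pi_0(u_i)^*$. Then $T_i$ intertwines $\pi_0\theta^{X_i}$ and $\pi_0\eta^{X_i}$, so $T_i\in R(X_i)$ by (D). Put $t_i=\iota_{X_i}(T_i)$. By (I), applied in $\mathcal A(Y_i)$, we have $t_i=v_it_{i-1}u_i^*$.

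Let $x\in\mathcal A(W)$. By (T2) and (I), $t_k\theta^W(x)=\eta^W(x)t_k$. Multiplying on the left by $v_i^*$ and on the right by $u_i$, for $i=k,\dots,1$, gives $t_0\theta^U(x)=\eta^U(x)t_0$. The algebras $\mathcal A(W)$ generate $\mathcal A$, which proves the first claim. For the second, take $T=1$. ∎

**Lemma 3.** *Under (G1), every $\sigma\in S(U)$ equals $\pi_0\theta^U$ for some transport family $\theta$.*

*Proof.* Choose unitaries $v_X$, with $v_U=1$, such that $\sigma^X=\mathrm{Ad}_{v_X}\sigma$ is localized in $X$. For $X\le Y$, we have $v_Yv_X^*\in R(Y)$ by (D). The elements $\hat z(Y,X)=\iota_Y(v_Yv_X^*)$ define a functor from $P$ to the unitary group of $\mathcal A$. It extends to $\Pi(P)$, and $\pi_0\hat z(p)=v_Yv_X^*$ for every path $p:X\to Y$.

Fix $W$ and $x\in R(W)$. For $X\in\{W\}\cup W^\perp$, the operator $\sigma^X_W(x)$ lies in $R(W)$. This follows from (D) if $X=W$, and the operator equals $x$ if $X\perp W$. Put $e^X=\iota_W(\sigma_W^X(x))$. We claim that
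$$\mathrm{Ad}_{\hat z(p)}(e^X)=e^Y\quad\text{for all paths }p:X\to Y\text{ with }X,Y\in\{W\}\cup W^\perp.\tag{2}$$
By (G1), it suffices to check the generators of $\mathcal G_W$. For an arrow $a\le b$ in $W^\perp$, the unitary $\hat z(b,a)\in\mathcal A(b)$ commutes with $e^a=e^b=\iota_W(x)$. For a bridge through $V$, all terms of (2) lie in $\mathcal A(V)$ and the identity holds after applying $\pi_0$, so (I) applies.

For arbitrary $Y$, choose a path $p:W\to Y$ and define a homomorphism $R(W)\to\mathcal A$ by
$$\theta^Y_W(x)=\mathrm{Ad}_{\hat z(p)}\big(\iota_W\sigma^W_W(x)\big).$$
By (2), this is independent of $p$, and it equals $\iota_W(x)$ if $Y\perp W$. If $W\le W_1$, then (I) gives
$$\mathrm{Ad}_{\hat z(W_1,W)}\big(\iota_W\sigma^W_W(x)\big)=\iota_{W_1}\sigma^{W_1}_{W_1}(x).$$
So $\theta^Y_{W_1}$ extends $\theta^Y_W$.

Let $a\perp b$. The ranges of $\theta^a_a$ and $\theta^a_b$ lie in $\mathcal A(a)$ and $\mathcal A(b)$, so they commute. Conjugating along a path from $a$ to $Y$ shows that the ranges of $\theta^Y_a$ and $\theta^Y_b$ commute. Hence the maps $\theta^Y_W$ define an endomorphism $\theta^Y$ of $\mathcal A$.

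By construction, $(\theta^Y)_Y$ satisfies (T1)–(T3), and $\pi_0\theta^Y=\sigma^Y$. ∎

**Proof of Theorem A(1).** By Lemmas 2 and 3, $\theta\mapsto\pi_0\theta$ is a bijection from $\Delta(U)$ to the objects of $S(U)$. It identifies the morphisms of $S(U)$ with the intertwiners of endomorphisms that lie in $\mathcal A(U)$.

Endomorphisms carry the strict monoidal structure given by composition and by $t\diamond t'=t\,\theta(t')$, where $\theta$ is the source of $t$. By (T2), this product stays in $\mathcal A(U)$. Transferring it to $S(U)$ gives (1). The inclusions are strictly monoidal because $\Delta(U)\subset\Delta(V)$.

For uniqueness, consider any family of monoidal structures as in the statement. Let $\pi,\sigma\in S(U)$, and take a path $U=X_0,\dots,X_k=W$. Choose $\pi^i,\sigma^i\in S(X_i)$, starting with $\pi,\sigma$, and unitaries $u_i:\pi^{i-1}\to\pi^i$ and $v_i:\sigma^{i-1}\to\sigma^i$. Formula (1), in the larger of $X_{i-1}$ and $X_i$, determines the operators $u_i\diamond v_i$. Their product $y$ is a unitary from $\pi\diamond\sigma$ to $\pi^k\diamond\sigma^k$. Hence
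$$(\pi\diamond\sigma)_W=\mathrm{Ad}_{y^*}\circ\pi^k_W\circ\sigma^k_W$$
is determined for every $W$. ∎

**Proof of Theorem A(2).** We verify $\perp$-commutativity. Fix transport families $\theta,\eta$. For $a\perp b$, let $E(a,b)\subset\mathcal A$ be the C\*-subalgebra on which $\theta^a\eta^b$ and $\eta^b\theta^a$ agree.

Suppose $(a,b)\le(c,d)$ in $\mathrm{Pairs}(P)$. Write $\theta^c=\mathrm{Ad}_u\theta^a$ and $\eta^d=\mathrm{Ad}_v\eta^b$, with $u\in\mathcal A(c)$ and $v\in\mathcal A(d)$. By (T1), $\theta^a(v)=v$ and $\eta^b(u)=u$. Therefore
$$\theta^c\eta^d=\mathrm{Ad}_{uv}\,\theta^a\eta^b,\qquad \eta^d\theta^c=\mathrm{Ad}_{vu}\,\eta^b\theta^a.$$
Since $uv=vu$, we get $E(a,b)=E(c,d)$. Thus $E$ is constant on the components of $\mathrm{Pairs}(P)$.

If $b\perp W$, then $\theta^W$ preserves $\mathcal A(W)$ and $\eta^b$ fixes it pointwise. So $\mathcal A(W)\subset E(W,b)$, and likewise $\mathcal A(W)\subset E(b,W)$. By (G2), each $E(a,b)$ contains every $\mathcal A(W)$, and hence equals $\mathcal A$. This proves commutativity on objects.

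Morphisms $T$ of $S(a)$ and $T'$ of $S(b)$ lie in $R(a)$ and $R(b)$. So (1) gives $T\diamond T'=TT'=T'T=T'\diamond T$. Lemma 1 completes the proof. ∎

**Proof of Corollary A′.** Put $R(U)=\pi_{0U}(\mathfrak A(U))''$. This is a Haag dual net on $P=P(\mathbf C^\perp)$. Orthogonal pairs have upper bounds, so $\mathcal A$ is simply the colimit of $R$.

Let $\pi$ be a sector of $\mathfrak A$ on $H$, and let $W\in P$. By (G2) there is some $a\perp W$. Localizing $\pi$ in $a$ gives $\pi_W=\mathrm{Ad}_{v^*}\pi_{0W}$ for a unitary $v$. Hence $\pi_W=\tilde\pi_W\pi_{0W}$ for a unique normal representation $\tilde\pi_W$ of $R(W)$. By uniqueness, these representations are compatible with inclusions.

The same localization argument shows that every sector of $R$ is normal on each $R(W)$. By weak density, $\pi\mapsto\tilde\pi$ preserves and reflects localization and intertwiners. It is therefore an isomorphism $\mathbf{SSS}_{(\mathfrak A,\pi_0)}(U)\cong S(U)$, natural in $U$.

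Now pull back the PFA of Theorem A along the orthogonal functor $\mathbf C^\perp\to P$. The product of [BCS] satisfies (1), so the last assertion follows from the uniqueness in Theorem A(1) and Lemma 1. ∎

**Remark 4.** The fullness condition in (G1) was used only in Lemma 3. For any connected $P$ satisfying (G2), the sectors in $\pi_0\Delta(U)$ therefore form a locally constant PFA. We do not decide whether (G1) can be omitted when all sectors are included.

## 4. Proof of Theorem B

### 4.1 Cases (a), (c) and (d)

In cases (a) and (c), $P$ is directed. So it is simply connected, all pairs have upper bounds, and (G1) holds.

**Case (a).** Orthogonal pairs exist by [BCS, Assumption 3.5(1)]. Let $U_1\perp U_2$ and $W$ be given. By filteredness, there is an orthogonal cospan $U_1\to\tilde U\leftarrow U_2$ with $W\le\tilde U$. Assumption 3.9 of [BCS] provides, among other data, objects $U_2\le V_2\ge U_2'$ with $V_2\perp U_1$ and $U_2'\perp\tilde U$. Then (G2) follows from the path
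$$(U_1,U_2)\le(U_1,V_2)\ge(U_1,U_2')\le(\tilde U,U_2')\ge(W,U_2').$$

**Case (c).** Given $U_1\perp U_2$ and $W$, choose points $p_i\in U_i$ and a double cone $V\supset U_1\cup W$. For large $s$, the point $q=p_1+s(p_2-p_1)$ is spacelike to $\overline V$. The compact segment $[p_2,q]$ is spacelike to $p_1$. It is therefore spacelike to the closure of a small double cone $a\subset U_1$ around $p_1$.

Take small double cones $b_0\subset U_2$ around $p_2$ and $b_1\perp V$ around $q$. Covering the segment by small double cones joins $b_0$ to $b_1$ in $a^\perp$. Since $(U_1,U_2)\ge(a,b_0)$ and $(a,b_1)\le(V,b_1)\ge(W,b_1)$, condition (G2) holds.

**Case (d).** Here $P$ has an order-reversing involution $p\mapsto p'$, and $a\perp b$ means $a\le b'$. An element $s$ is *$q$-small* if it has a common upper bound with $q$ and one with $q'$. It is a *$q$-indicator* if $s\le q$ or $s\le q'$. We use the following consequences of the axioms [BBC+, Lemmas 1.1, 1.2 and (GA3)]:

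- $P$ is connected.
- Every $p$ lies above a $q$-small $q$-indicator.
- Any two of these are joined below $p$ by a zigzag $s_1\le y_1\ge s_2\le\cdots$, with each $s_j$ a $q$-indicator and each $y_j$ $q$-small.

Every orthogonal pair $(a,b)$ lies below $(a,a')$. For $p\le q$ we have $(p,p')\ge(p,q')\le(q,q')$. So $\mathrm{Pairs}(P)$ is connected, and (G2) holds.

For (G1), fix $q$ and let $\Gamma$ be the group of loops at $q$ in $\mathcal G_q$. Given $p$, choose a $q$-small $q$-indicator $s\le p$ and an upper bound $r\ge q,s$. Let $c(p)=\gamma\Gamma$, where $\gamma$ is the path $q\le r\ge s\le p$.

This coset is independent of $r$, because $q\le r\ge s$ is either a bridge or equal to $q\ge s$. It is also independent of $s$: for consecutive $s_j,s_{j+1}$, take $r\ge q,y_j$, and both paths equal $q\le r\ge y_j\le p$.

Hence $c$ is compatible with the arrows of $P$, and $\lambda\,c(q)=c(p)$ for every path $\lambda:q\to p$. Since $c(q)=\Gamma$, we get $\lambda\in c(p)$. For $p=q$ or $p\le q'$, the coset $c(p)$ lies in $\mathcal G_q$. This proves (G1).

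### 4.2 Diamonds

Let $n=\dim M\ge2$. Cauchy surfaces are smooth and spacelike. A *ball* in a Cauchy surface $\Sigma$ is a set $B=B_1$, where $B_r=\phi(\{|x|<r\})$ for a smooth embedding $\phi:\mathbb R^{n-1}\to\Sigma$. The *diamond with base* $B$ is $D(B)$. Here $D(G)$ is the set of points through which every inextendible causal curve meets $G$.

We use the following known facts.

- **(F1)** [BS] Every globally hyperbolic spacetime has a Cauchy temporal function. This is a smooth function onto $\mathbb R$, with positive derivative on future causal vectors, whose levels are Cauchy surfaces. Every Cauchy surface is the zero level of such a function. Every compact spacelike acausal hypersurface with boundary lies in a Cauchy surface.
- **(F2)** (Standard causality theory; see [ON, Ch. 14] and [Ru, §3].) For compact $K$, the set $J(K)$ is closed and $J(K)\cap\Sigma$ is compact. For open $G\subset\Sigma$, the set $D(G)$ is open and causally convex. Connected causally convex opens are globally hyperbolic. A timelike flow gives a deformation retraction of $M$ onto $\Sigma$, which retracts each $D(G)$ onto $G$. Diamonds form a basis of $M$.
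- **(F3)** ([Ru, Theorem 2.18], applied to each component.) Let $Q$ be a basis of a manifold $O$ consisting of connected, simply connected opens. Choose a point in each member of $Q$, and send $U\le V$ to a curve in $V$ between the chosen points. This gives an equivalence from $\Pi(Q)$ to the fundamental groupoid of $O$.

For $W=D(B)$ with $B\subset\Sigma$, put
$$W'=M\setminus J(\overline B)=D(\Sigma\setminus\overline B).$$
An open set is causally disjoint from $W$ exactly when it lies in $W'$. Let $P$ be any of the three diamond index sets.

**Lemma 5.** *If $W=D(B)\in P$, then $D(B_r)\in P$ for some $r>1$.*

*Proof.* Only $P=\mathcal K_c(M)$ needs an argument. Let $N$ be a relatively compact open neighbourhood of $\overline W$, and suppose that no $D(B_{1+1/k})$ lies in $N$. By connectedness, there are points $x_k\in\partial N\cap D(B_{1+1/k})$. Pass to a subsequence converging to $x\in\partial N$. We show that $x\in\overline W$, which is a contradiction.

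If $x\in\Sigma$, applying the retraction of (F2) gives $x\in\overline B$. Otherwise, assume by symmetry that $x\in I^+(\Sigma)$. Each point of $I^-(x)\cap\Sigma$ lies in $I^-(x_k)$ for large $k$, and hence in $\overline B$. Since $I^-(x)\cap\Sigma$ is open in $\Sigma$, it lies in $B$. Thus $I^-(x)\cap I^+(\Sigma)\subset W$, and $x\in\overline W$. ∎

**Lemma 6.** *For $W\in P$, the set $W^\perp$ is a basis of $W'$.*

*Proof.* Only $P=\mathcal K_b(M)$ needs an argument. It suffices to show that each $x\in W'$ lies in a diamond containing $W$.

We first find a Cauchy surface $\Sigma_1$ containing $x$ and a neighbourhood of $\overline B$ in $\Sigma$. If $x\in\Sigma$, take $\Sigma_1=\Sigma$. Otherwise, assume by symmetry that $x\in I^+(\Sigma)$. Choose $y\in W'\cap I^+(x)$ and put $N=I^-(y)$. By (F1), take Cauchy temporal functions $t$ on $M$, with $\Sigma=t^{-1}(0)$, and $\tau$ on $N$.

Choose a smooth nonincreasing function $h\ge0$ with $h(\tau(x))=t(x)$ that vanishes on some half-line $[c,\infty)$. Let $f=h\circ\tau$ on $N$ and $f=0$ elsewhere. A future timelike curve ending at $q\in\partial N$ is future-inextendible in $N$. It therefore passes through a point $q_0$ with $\tau(q_0)>c$, and $f$ vanishes on the neighbourhood $I^+(q_0)$ of $q$. So $f$ is smooth, nonnegative, and nonincreasing along future causal curves.

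It follows that $t-f$ has positive derivative on future causal vectors, and tends to $\pm\infty$ along every inextendible causal curve. Its zero level $\Sigma_1$ is a Cauchy surface containing $x$ and $\Sigma\setminus J^-(y)$, as required.

Now choose $r>1$ such that $B_r$ is a ball in $\Sigma_1$. Since $\Sigma_1$ is connected, the component of $\Sigma_1\setminus\overline B$ containing $x$ meets $B_r$. A diffeomorphism compactly supported in that component moves a point of $B_r$ to $x$. The image of $B_r$ is a ball containing $B$ and $x$. ∎

**Case (b), condition (G1).** By (F3), $P$ is connected. Given $W=D(B)$, take $V=D(B_r)$ as in Lemma 5, and put
$$Q=\{X\in P:X\le V\}\cup W^\perp.$$
By Lemma 6, $Q$ is a basis of $V\cup W'$. This open set deformation retracts onto $B_r\cup(\Sigma\setminus\overline B)=\Sigma$. So $\Pi(Q)\to\Pi(P)$ is an equivalence, by (F3).

Represent a morphism between elements of $\{W\}\cup W^\perp$ by a path in $Q$. Cut the path at every vertex belonging to $\{W\}\cup W^\perp$. Both subsets defining $Q$ are closed downwards. So each piece is either a step in $W^\perp$ or lies entirely below $V$. A piece below $V$ equals $X\le V\ge Y$, with $X,Y\in\{W\}\cup W^\perp$, and this belongs to $\mathcal G_W$.

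**Case (b), condition (G2).** Let $X\le Y$, with $X=D(B)$ and $B\subset\Sigma$. We claim that every component of $X^\perp$ meets $Y^\perp$. By Lemma 6, (F2) and (F3), these components correspond to those of $\Sigma\setminus\overline B$.

If $\Sigma\not\cong\mathbb R$, there is one component, and it contains the nonempty set $Y^\perp$. If $\Sigma\cong\mathbb R$, there are two half-lines. Each meets $Y'$, because $\Sigma\setminus Y'$ is compact. This proves the claim.

Consider the set of first entries of a component of $\mathrm{Pairs}(P)$. It is closed downwards, and by the claim it is also closed upwards. Since $P$ is connected, this set is all of $P$. This completes the proof of Theorem B. ∎

The next lemma contains the geometry needed for Theorems C and D.

**Lemma 7.** *Let $n\ge3$. Then:*

- **(H0)** *$X\Subset V$ implies $X\le V$, and $X\Subset V\le V_1$ implies $X\Subset V_1$.*
- **(H1)** *The poset $\{X:X\Subset V\}$ is nonempty and directed.*
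- **(H2)** *For $X\Subset V$, the poset $\{a\le V:a\perp X\}$ is nonempty and connected.*

*Moreover, $\Pi(W^\perp)\to\Pi(P)$ is full for every $W$.*

*Proof.* (H0) follows from the definition of $D$.

For (H1), let $V=D(B)$ with $B\subset\Sigma$. Then $D(B_r)\Subset V$ for $0<r<1$. If $X$ has a base $C$ with $\overline C\subset V$, then $J(\overline C)\cap\Sigma$ is a compact subset of $B$. It lies in some $B_r$ with $r<1$, so $X\le D(B_r)$.

For (H2), apply (F1) in the spacetime $V$ to find a Cauchy surface $\Sigma_V$ of $V$ containing $\overline C$. Then $V\cap X'$ deformation retracts onto $\Sigma_V\setminus\overline C$. This is nonempty and connected, since $\dim\Sigma_V\ge2$. Now apply (F3).

Finally, when $\dim\Sigma\ge2$, any curve in $\Sigma$ with endpoints outside a closed ball is homotopic, with fixed endpoints, to one avoiding that ball. The last assertion follows from Lemma 6 and (F3). ∎

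## 5. Condition (G2) cannot be dropped

**Proposition 8.** *There are a directed index set, with every $W^\perp$ nonempty, and a Haag dual net on it, for which the functor $(S,\diamond)$ of Theorem A(1) does not extend to a PFA.*

*Proof.* Let $K$ be the real inner product space with algebraic orthonormal basis $e_1,e_2,\dots$. Let $P$ be the poset of its nonzero finite-dimensional subspaces. Declare $L\perp L'$ if the subspaces are perpendicular, or if they are distinct lines. This is a directed index set, and every $L^\perp$ is nonempty.

On fermionic Fock space, with annihilation operators $c_k$, define a real-linear map $\gamma$ by
$$\gamma(e_{2k-1})=c_k+c_k^*,\qquad\gamma(e_{2k})=i(c_k-c_k^*).$$
Let $H$ be the even subspace. Let $R(L)$ be the algebra of even polynomials in $\gamma(L)$, acting on $H$. The action is faithful, because these polynomials commute with $\gamma(f)$ for a unit vector $f$ perpendicular to $L$, and $\gamma(f)H$ is the odd subspace. Since $R(L)=\mathbb C$ for a line, $R(L)$ and $R(L')$ commute whenever $L\perp L'$.

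We check Haag duality. Let $T\in B(H)$ commute with $R(L')$ for all $L'\perp L$. With $f$ as above, extend $T$ to the even operator $\tilde T=T\oplus\gamma(f)T\gamma(f)$ on Fock space. For $g$ perpendicular to $L$, the operator $T$ commutes with $\gamma(f)\gamma(g)$ and $\gamma(g)\gamma(f)$. Hence $\tilde T$ commutes with $\gamma(g)$.

Choose $N$ with $L\subset K_N=\mathrm{span}(e_1,\dots,e_{2N})$. Factor Fock space into the first $N$ modes and the remaining modes. The latter act irreducibly on their factor, so $\tilde T$ is an even polynomial in $\gamma(K_N)$. Expand it in the monomials of an orthonormal basis adapted to $L$. An even monomial anticommutes with each generator it contains, and commutes with the others. So only generators from $L$ occur, and $T\in R(L)$.

For a unit vector $e$, the automorphism $\theta_e=\mathrm{Ad}_{\gamma(e)}$ of $\mathcal A$ defines a sector localized in $\mathbb Re$. It is transported to $\theta_f$ by the even unitary $\gamma(f)\gamma(e)$.

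Now take unit vectors $e,f$ at angle $\pi/4$. Then $\mathbb Re\perp\mathbb Rf$ in $P$. The automorphisms $\theta_e\theta_f$ and $\theta_f\theta_e$ are induced by the two opposite quarter turns of the plane spanned by $e,f$. For a unit vector $g$ perpendicular to that plane, they take opposite nonzero values on $\gamma(e)\gamma(g)$. So $\perp$-commutativity fails, and Lemma 1 applies. ∎

## 6. Proof of Theorem C

The proof works for any connected partially ordered index set with a relation $\Subset$ satisfying (H0)–(H2). We write the structure maps of $A$ as inclusions. Every computation takes place in a single local algebra.

A *cocycle* is a family of unitaries $z(V,U)\in A(V)$, for $U\le V$, with $z(W,V)z(V,U)=z(W,U)$. A *morphism* $t:z\to z'$ is a family $t_U\in A(U)$ with
$$t_V\,z(V,U)=z'(V,U)\,t_U.$$
This is Roberts' category $Z^1(P,A)$: his value on a 1-simplex $b$ is $z(|b|,\partial_0b)^*z(|b|,\partial_1b)$. Since $P$ is connected, $\|t_U\|$ is independent of $U$, so any one component determines $t$.

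A family of unitaries $g_X\in A(X)$ gives a cocycle $z^g(V,U)=g_Vz(V,U)g_U^*$ and a unitary morphism $g:z\to z^g$.

### Step 1. An equivalent subcategory

Let $A_0(V)$ be the norm closure of $\bigcup_{X\Subset V}A(X)$. By (H0) and (H1), this is a subnet of $A$. Put $\mathcal Z=Z^1(P,A_0)$, and choose $k_V\Subset V$ for every $V$.

A morphism of $Z^1(P,A)$ between objects of $\mathcal Z$ satisfies
$$t_V=z'(V,k_V)\,t_{k_V}\,z(V,k_V)^*\in A_0(V).$$
So $\mathcal Z$ is a full subcategory.

For any cocycle $z$, put $g_V=z(V,k_V)^*$. Given $U\le V$, choose $X\Subset V$ above $k_U$ and $k_V$. Then
$$z^g(V,U)=z(V,k_V)^*z(V,k_U)=z(X,k_V)^*z(X,k_U)\in A(X).$$
Thus $z^g\in\mathcal Z$, and the inclusion of $\mathcal Z$ is a unitary equivalence.

### Step 2. Local endomorphisms

Let $z\in\mathcal Z$ and $U\le V$. For $X\Subset V$ and $x\in A(X)$, choose $a\le V$ with $a\perp X$, and set
$$\rho^z_U(x)=\mathrm{Ad}_{z(V,U)^*z(V,a)}(x)\in A_0(V).\tag{3}$$
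If $a\le a_1$ are two choices, then $z(V,a)=z(V,a_1)z(a_1,a)$, and $z(a_1,a)$ commutes with $x$. So (3) is independent of $a$, by (H2). By (H1), it is independent of $X$ and extends to an endomorphism of $A_0(V)$. Enlarging $V$ does not change (3), so we omit $V$ from the notation.

On $A_0(V)$ we have:

- **(R1)** $\rho^z_{U_1}=\mathrm{Ad}_{z(U_1,U)}\rho^z_U$ for $U\le U_1\le V$.
- **(R2)** $\rho^z_U$ fixes $A(X)$ pointwise if $X\Subset V$ and $X\perp U$. Hence it fixes $A_0(b)$ pointwise if $b\le V$ and $b\perp U$.
- **(R3)** $t_U\rho^z_U(x)=\rho^{z'}_U(x)t_U$ for every morphism $t:z\to z'$.

Here (R1) follows from the cocycle identity, and (R2) follows by taking $a=U$. For (R3), use $t_Uz(V,U)^*z(V,a)=z'(V,U)^*z'(V,a)t_a$ and the fact that $t_a$ commutes with $A(X)$.

### Step 3. The product

For morphisms $s:z\to z'$ and $t:w\to w'$ in $\mathcal Z$, define
$$(z\diamond w)(V,U)=z(V,U)\,\rho^z_U(w(V,U)),\qquad(s\diamond t)_U=s_U\,\rho^z_U(t_U).$$
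By (R1),
$$(z\diamond w)(W,V)\,(z\diamond w)(V,U)=z(W,U)\,\rho^z_U\big(w(W,V)w(V,U)\big),$$
so $z\diamond w$ is a cocycle. By (R1) and (R3),
$$(s\diamond t)_V(z\diamond w)(V,U)=z'(V,U)\,s_U\,\rho^z_U\big(w'(V,U)t_U\big)=(z'\diamond w')(V,U)(s\diamond t)_U,$$
so $s\diamond t$ is a morphism. Compatibility with composition and adjoints follows from (R3).

The two families $\rho_U^{z\diamond w}$ and $\rho^z_U\rho^w_U$, indexed by $U\le V$, both satisfy (R1) for the cocycle $z\diamond w$. By (R2), they agree on $A(X)$ when $U\perp X\Subset V$. They therefore agree on $A(X)$ for every $U\le V$, and so
$$\rho^{z\diamond w}_U=\rho^z_U\rho^w_U.$$
This gives strict associativity on objects and morphisms. The constant cocycle $1$ is a strict unit.

Call $z$ *$U$-normalized* if $z(V,U)=1$ for all $V\ge U$. Such cocycles are closed under $\diamond$. Every $z\in\mathcal Z$ is unitarily isomorphic to one: take $g_V=z(V,U)^*$ for $V\ge U$, and $g_V=1$ otherwise.

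### Step 4. The symmetry

The poset of orthogonal pairs below $V$ is nonempty and connected. Indeed, given two such pairs $(a,b)$ and $(a_1,b_1)$, we may shrink $a$ and $a_1$ so that both are $\Subset V$. Choose $X\Subset V$ above them, and $c\le V$ with $c\perp X$. By (H2), the pairs are connected to $(a,c)$ and $(a_1,c)$, which both lie below $(X,c)$.

For an orthogonal pair $(a,b)$ below $V$, put
$$m^{z,w}_V(a,b)=z(V,a)\,\rho^z_a(w(V,b)),\qquad\varepsilon(z,w)_V=m^{w,z}_V(b,a)\,m^{z,w}_V(a,b)^*.$$
Let $(a,b)\le(a_1,b_1)$ be orthogonal pairs below $V$, let $V\le V_1$, and let $s,t$ be as in Step 3. Properties (R1)–(R3) give
$$\begin{aligned}
m^{z,w}_V(a,b)&=m^{z,w}_V(a_1,b_1)\,z(a_1,a)\,w(b_1,b),\\
m^{z,w}_{V_1}(a,b)&=(z\diamond w)(V_1,V)\,m^{z,w}_V(a,b),\\
(s\diamond t)_V\,m^{z,w}_V(a,b)&=m^{z',w'}_V(a,b)\,s_a\,t_b.
\end{aligned}$$
Since $z(a_1,a)$ and $w(b_1,b)$ commute, the first identity and connectedness show that $\varepsilon(z,w)_V$ is independent of $(a,b)$. The second shows that $\varepsilon(z,w)$ is a unitary morphism $z\diamond w\to w\diamond z$. The third shows that it is natural, because $s_at_b=t_bs_a$. Using the pair $(b,a)$ gives $\varepsilon(w,z)=\varepsilon(z,w)^*$.

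For an orthogonal pair $(a,b)$ below $V$, the definition gives
$$\varepsilon(z,w)_V=1\quad\text{if $z$ is $a$-normalized and $w$ is $b$-normalized.}\tag{4}$$

It remains to check the hexagon identity
$$\varepsilon(z,w\diamond y)=(1\diamond\varepsilon(z,y))\,(\varepsilon(z,w)\diamond1).$$
By naturality, we may assume that $z$ is $a$-normalized and that $w,y$ are $b$-normalized. Both sides then have $V$-component $1$, so they are equal. This proves Theorem C(1).

### Step 5. Localized cocycles

For $U$-normalized $z,z'\in\mathcal Z$, write $z\sim_Uz'$ if there is a unitary morphism $g:z\to z'$ with $g_U=1$. Define $F(U)$ to have the equivalence classes $[z]$ as objects, and
$$\mathrm{Hom}([z],[z'])=\{t_U\mid t:z\to z'\}\subset A_0(U).$$
This set does not depend on the representatives. Composition and adjoints are those of $A_0(U)$.

By (R3), $\rho^z_U$ depends only on $[z]$. Also, $(g\diamond h)_U=1$ whenever $g_U=h_U=1$. So $\diamond$ descends to $F(U)$.

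The functor $z\mapsto[z]$, $t\mapsto t_U$ on $U$-normalized cocycles is strictly monoidal, fully faithful, and surjective on objects. Hence $F(U)$ is a strict monoidal C\*-category, monoidally equivalent to $\mathcal Z$.

Let $U\le V$. A $U$-normalized cocycle is $V$-normalized, and a morphism between two $U$-normalized cocycles satisfies $t_V=t_U$. We obtain strict monoidal functors $F(U)\to F(V)$, which compose strictly. They are fully faithful. They are also unitarily essentially surjective, because every cocycle can be $U$-normalized.

Finally, let $a\le V\ge b$ with $a\perp b$. For $[z]\in F(a)$ and $[w]\in F(b)$, equation (4) says that $[z\diamond w]=[w\diamond z]$ in $F(V)$. For morphisms $s\in A_0(a)$ and $t\in A_0(b)$, properties (R1) and (R2) give $s\diamond t=st=ts=t\diamond s$. Lemma 1 now proves Theorem C(2). ∎

## 7. Proof of Theorem D

For $U\le V$, identify $\pi_1(P,U)$ with $\pi_1(P,V)$ along the arrow $U\le V$. By Theorem A and Lemma 1, $S^{\rm top}$ is then a locally constant PFA. Write $R_0$ for the subnet of §6 associated with $A=R$.

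**The functor.** For $z\in Z^1(P,R)$, put $\hat z(V,U)=\iota_Vz(V,U)$. Extend $\hat z$ to paths, and put $z(p)=\pi_0\hat z(p)$. For $x\in\mathcal A(W)$, define
$$\theta_z^Y(x)=\mathrm{Ad}_{\hat z(p)}(x),\qquad p:a\to Y,\quad a\perp W.$$
This is independent of $a$ and $p$, because $\Pi(W^\perp)\to\Pi(P)$ is full. These maps are compatible with inclusions in $W$, and they satisfy (T1) and (T3).

To prove (T2), compute along a bridge $W\le V\ge a$. For $x\in R(W)$ this gives $\theta^W_z\iota_W(x)=\iota_V(y)$, where $y=\pi_0\theta_z^W\iota_W(x)$ depends normally on $x$. We must show that $y\in R(W)$.

- If $P=\mathcal K_b(M)$, each $b\perp W$ has a common upper bound $V_1$ with $W$. The map $\theta^W_z$ is a homomorphism on $\mathcal A(V_1)$ that fixes $\mathcal A(b)$ pointwise. So $y$ commutes with $R(b)$, and Haag duality applies.
- In the other cases, first let $x\in R(X)$ with $X\Subset W$. By (H2), we can compute $y$ using some $a\le W$ with $a\perp X$, so $y\in R(W)$. The general case follows from normality and the generation hypothesis.

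As in Lemma 3, (T1) and (T2) imply that these maps respect the commutation relations of $\mathcal A$. So $(\theta^Y_z)_Y$ is a transport family. For $z\in\mathcal Z$ and $U\le V$, formula (3) gives $\theta^U_z\iota_V=\iota_V\rho^z_U$ on $R_0(V)$.

Put $\pi_z^Y=\pi_0\theta_z^Y$. For a path $p:X\to Y$, the operator $z(p)$ intertwines $\pi_z^X$ and $\pi_z^Y$. In particular, $\chi_z(\ell)=z(\ell)$ is a unitary representation of $\pi_1(P,U)$ in $\mathrm{End}(\pi^U_z)$.

A morphism $t:z\to z'$ satisfies $t_Yz(p)=z'(p)t_X$. As in (R3), it follows that $t_U$ intertwines both the sectors and the representations of $\pi_1(P,U)$. Hence
$$\Phi_U[z]=(\pi^U_z,\chi_z),\qquad\Phi_U(t_U)=t_U$$
defines a faithful \*-functor $F(U)\to S^{\rm top}(U)$, natural in $U$.

**Monoidality.** For every path $p:X\to Y$,
$$\widehat{z\diamond w}(p)=\hat z(p)\,\theta^X_z(\hat w(p)),\tag{5}$$
because both sides are functorial in $p$ and agree on arrows. Taking $X\perp W$ and conjugating $\mathcal A(W)$ by (5) gives $\theta^Y_{z\diamond w}=\theta^Y_z\theta^Y_w$.

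For a loop $\ell$ at $U$, equation (5) gives $\chi_{z\diamond w}(\ell)=z(\ell)\,\pi^U_z(\hat w(\ell))$. To identify this with $\chi_z(\ell)\diamond\chi_w(\ell)$, we need
$$\pi^U_z(\hat w(\ell))=\pi_z^U(\iota_Uw(\ell)).\tag{6}$$
Choose a bridge $q:U\to a$. By Lemma 7, $\ell=q^{-1}\ell_1q$ for a loop $\ell_1$ in $U^\perp$. By (D), $w(\ell_1)\in R(a)$. We have
$$\hat w(\ell)=\hat w(q)^*\,\hat w(\ell_1)\,\hat w(q),\qquad \iota_Uw(\ell)=\hat w(q)^*\,\iota_a(w(\ell_1))\,\hat w(q),$$
where the second identity follows from (I). Since $\pi_z^U$ is localized in $U$, it sends both $\hat w(\ell_1)$ and $\iota_a(w(\ell_1))$ to $w(\ell_1)$. This proves (6).

The products of morphisms agree by (1) and Step 3 of §6. So $\Phi$ is strictly monoidal, and by Lemma 1 it is a morphism of PFAs.

**Fullness.** Let $T:\Phi_U[z]\to\Phi_U[z']$. For a path $p:U\to X$, put $t_X=z'(p)Tz(p)^*$. This is independent of $p$, because $T$ intertwines $\chi_z$ and $\chi_{z'}$. It intertwines $\pi^X_z$ and $\pi^X_{z'}$, so it lies in $R(X)$ by (D). Thus $t:z\to z'$ is a morphism with $t_U=T$. It belongs to $\mathcal Z$ by Step 1 of §6.

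**Essential surjectivity.** Let $(\pi,\chi)\in S^{\rm top}(U)$. Choose unitaries $v_X:\pi\to\pi^X$ with $\pi^X\in S(X)$, and paths $p_X:U\to X$, both trivial for $X=U$. Define
$$z(Y,X)=v_Y\,\chi\big(p_Y^{-1}\circ(X\le Y)\circ p_X\big)\,v_X^*.$$
This operator intertwines $\pi^X$ and $\pi^Y$, so it lies in $R(Y)$. The family $z$ is a cocycle with $\chi_z=\chi$.

For a path $p:a\to U$ with $a\perp W$, the operator $z(p)$ intertwines $\pi^a$ and $\pi$. Hence $\pi^U_z=\pi$ on each $\mathcal A(W)$. Finally, by §6, $z$ is unitarily isomorphic to a $U$-normalized object of $\mathcal Z$. The image of that object under $\Phi_U$ is unitarily isomorphic to $(\pi,\chi)$. ∎
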